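\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A sharp positive Liouville theorem]{A sharp positive Liouville theorem for a quasilinear elliptic equation with a Fuchsian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive weak solutions of
$$-\Delta_pu+Vu^{p-1}=0,\qquad |V(x)|\le \Lambda|x|^{-p},$$
near an isolated singular point $\zeta\in\{0,\infty\}$. Fraas and Pinchover conjectured that the positive solution of minimal growth away from $\zeta$ is unique up to a factor. We decide this when $\zeta$ has zero $p$-capacity: uniqueness holds for all such potentials if and only if $p\le4$. For $p\le 4$ we also prove their whole conjecture at isolated points when $V$ has constant sign, and when $p=N$.
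\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

This paper is about the problem
\begin{equation}\label{pb}
\left\{\begin{aligned}
&-\Delta_pu+V(x)u^{p-1}=0&&\text{in }\Omega,\\
&u>0&&\text{in }\Omega,\\
&u\in W^{1,p}_{loc}(\Omega),
\end{aligned}\right.
\end{equation}
where $1<p<\infty$, $\Omega\subset\R^N$ is a domain, $N\ge2$ and $V\in L^\infty_{loc}(\Omega)$. We assume that \eqref{pb} has a solution and that $\Omega$ has an isolated singular point $\zeta$. This means that either $\zeta=0$ is an isolated point of $\partial\Omega$, or $\zeta=\infty$ and $\Omega$ contains the exterior of a ball. The potential is \emph{Fuchsian}, that is, at most as singular as the Hardy potential:
\begin{equation}\label{fuchs}
|V(x)|\le\Lambda|x|^{-p}\qquad\text{near }\zeta .
\end{equation}
A solution $u$ has \emph{minimal growth away from $\zeta$} if, for every small smooth neighbourhood $\mathcal U$ of $\zeta$, each positive supersolution in $\Omega\setminus\mathcal U$ that is continuous up to $\partial\mathcal U$ and dominates $u$ there dominates $u$ in $\Omega\setminus\mathcal U$. Such a solution always exists \cite{FP}. Fraas and Pinchover \cite[Conjecture 1.1]{FP} conjectured that \eqref{fuchs} implies the following two properties.
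\begin{itemize}
\item[(R)] For any two positive solutions $u,v$ near $\zeta$, the quotient $u/v$ has a limit in $[0,\infty]$ at $\zeta$.
\item[(U)] The solution of minimal growth away from $\zeta$ is unique up to a constant factor.
\end{itemize}
For $\Omega=\R^N$, property (U) says that all positive entire solutions are proportional, which is the \emph{positive Liouville theorem}. For a punctured ball it is the \emph{Picard principle}.

The simplest case is $V=0$. There both properties come from the description of isolated singularities of $p$-harmonic functions, see \cite{Se,KV,FP}. The linear case $p=2$ is also understood: Pinchover \cite{Pi} proved (R) and (U) for every Fuchsian potential.

For $p\ne2$ the closest earlier work is \cite{FP}. There the conjecture is proved for radial potentials, and for weakly Fuchsian ones, which repeated dilations reduce to $V=0$. The dilation method has since been extended to wider classes of operators and potentials \cite{GP1,GP2,Hou}. It relies on the strong comparison principle for a limiting equation, whose potential is in general only bounded and whose solutions may have large critical sets. The strong comparison theorems of \cite{DS,Le} do not cover this situation.

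We call $\zeta$ \emph{polar} if it has zero $p$-capacity, namely if
$$\zeta=0\ \text{ and }\ p\le N,\qquad\text{or}\qquad \zeta=\infty\ \text{ and }\ p\ge N .$$
Our main result decides (U) at polar points. The answer involves a threshold that does not depend on the dimension.

\begin{theorem}\label{main}
Let $\zeta$ be polar.
\begin{itemize}
\item[(a)] If $1<p\le4$, then {\rm(U)} holds for every potential satisfying \eqref{fuchs}. If moreover $p=N$, then {\rm(R)} holds too.
\item[(b)] Let $p>4$. Let $\Omega=\R^N$ if $\zeta=\infty$, and let $\Omega$ be a punctured ball if $\zeta=0$. There are a potential satisfying \eqref{fuchs} and solutions $u,v$ of minimal growth away from $\zeta$ such that $v\asymp|x|^{\beta_0}$ near $\zeta$, with $\beta_0\neq0$, and
$$1=\liminf_{x\to\zeta}\frac uv<\limsup_{x\to\zeta}\frac uv<\infty .$$
\end{itemize}
\end{theorem}

In particular, in the conformal case $p=N$ the conjecture holds at isolated points exactly in dimensions $2$, $3$ and $4$. The second result applies whether or not $\zeta$ is polar.

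\begin{theorem}\label{second}
Let $1<p\le4$ and assume \eqref{fuchs}.
\begin{itemize}
\item[(a)] If $u,v$ are positive solutions near $\zeta$ and $u/v$ has no limit at $\zeta$, then $\log v(x)/\log|x|\to0$ as $x\to\zeta$.
\item[(b)] If $V\ge0$ near $\zeta$, or $V\le0$ near $\zeta$, then {\rm(R)} and {\rm(U)} hold.
\end{itemize}
\end{theorem}

We make no claim about (U) for sign-changing potentials at non-polar points, about potentials of constant sign when $p>4$, or about the non-isolated boundary points that \cite{FP} also considers.

The starting idea is taken from Oliva, Sciunzi and Vaira \cite{OSV}. To run the moving plane method in the presence of a Hardy potential, they use the test functions $u^{1-p}(u^p-v^p)^+$ and $v^{1-p}(u^p-v^p)^+$, which go back to \cite{DSa,X}. These remove the potential and leave a weighted Dirichlet integral of $\log(u/v)$. In \cite{OSV} the weight is then controlled by a pointwise lower bound for the gradient. No such bound is available under \eqref{fuchs}. We replace it by cut-off functions built from $v$ and corrected by a Helmholtz decomposition, followed by an iteration over levels in the spirit of De Giorgi. The restriction $p\le4$ enters only through the inequality $|\n\log v|^2\le C|\n\log v|^{p-2}$. For $p>4$ we use the same test functions to show that fractal curves on which $v$ increases while $\n v$ nearly vanishes, as in Whitney's example \cite{W}, act as insulating walls.

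\subsection{Notations}
We write $x=e^t\sigma$ if $\zeta=\infty$ and $x=e^{-t}\sigma$ if $\zeta=0$, with $\sigma\in\mathbb S^{N-1}$. Thus $x\to\zeta$ means $t\to+\infty$. Gradients and integrals refer to the product metric of $\R\times\mathbb S^{N-1}$. With $A(\xi)=|\xi|^{p-2}\xi$, the equation becomes
\begin{equation}\label{cyl}
\dv\big(e^{\mu t}A(\n u)\big)=e^{\mu t}V_0\,u^{p-1},\qquad V_0=|x|^pV,
\end{equation}
where $\mu=N-p$ if $\zeta=\infty$ and $\mu=p-N$ if $\zeta=0$. Hence $\zeta$ is polar if and only if $\mu\le0$. We put $\Sigma_t=\{t\}\times\mathbb S^{N-1}$ and $\cC(t_1,t_2)=(t_1,t_2)\times\mathbb S^{N-1}$. A cylinder is \emph{far} if $t_1$ is large enough.

Given positive solutions $u,v$, we set
\begin{gather*}
w=\log\frac uv,\qquad \rho=e^{\mu t}v^p,\qquad F=A(\n\log u)-A(\n\log v),\\
a=(|\n\log u|+|\n\log v|)^{p-2}.
\end{gather*}
If $p\le2$, we let $a=1$ where both gradients vanish. Note that $|F|\le C_p\,a|\n w|$. The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

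\section{Preliminaries and known technical results}

We begin with the Harnack inequality and the standard regularity theory.

\begin{theorem}[\cite{Se,Di,To,Li}]\label{reg}
Let $u$ be a positive solution of \eqref{cyl} in $\cC(t_0-2,t_0+2)$, with $|V_0|\le\Lambda$. Then $\n\log u$ is bounded in a H\"older norm on $\cC(t_0-1,t_0+1)$, in terms of $N,p,\Lambda$ only. The estimate holds up to a boundary sphere if the oscillation of $\log u$ and a $C^{1,\alpha}$ norm of its boundary values are controlled.
\end{theorem}

Consequently, normalized positive solutions with uniformly bounded $V_0$ subconverge in $C^1_{loc}$. The limit solves the equation whose potential is a weak$^*$ limit of the potentials.

The next inequality is pointwise, so it holds in any metric.

\begin{lemma}[{\cite[Lemma 3.1]{OSV}, and \cite{X} for $p<2$}]\label{osv}
For positive $C^1$ functions $u,v$,
$$P(u,v):=A(\n u)\cdot\n\Big(u-\frac{v^p}{u^{p-1}}\Big)+A(\n v)\cdot\n\Big(v-\frac{u^p}{v^{p-1}}\Big)\ge c_p\min\{u,v\}^p\,a|\n w|^2 .$$
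\end{lemma}

Let $u,v$ be solutions, let $k\in\R$ and $v_k=e^kv$. Let $\eta\ge0$ be Lipschitz, with $\eta(w-k)^+$ vanishing on the boundary of a bounded region in which we work. We test the equations of $u$ and $v_k$ with
$$\eta\,u^{1-p}(u^p-v_k^p)^+\qquad\text{and}\qquad\eta\,v_k^{1-p}(u^p-v_k^p)^+$$
and subtract. The terms containing $V$ cancel, and we obtain
\begin{equation}\label{id}
\int_{\{w>k\}}e^{\mu t}\eta\,P(u,v_k)=-\int e^{\mu t}(u^p-v_k^p)^+F\cdot\n\eta .
\end{equation}
The same identity holds in Euclidean coordinates. If $w$ and $k$ are bounded, Lemma \ref{osv} gives
\begin{equation}\label{cac}
\int_{\{w>k\}}\eta\,a|\n w|^2\rho\le C\int(w-k)^+|F|\,|\n\eta|\,\rho .
\end{equation}
The choice $\eta=1$ yields the weak comparison principle (see also \cite{GS}): if $w\le k$ on the boundary of a relatively compact open set, then $w\le k$ inside.

Finally we record a weighted Hardy inequality.

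\begin{lemma}\label{hardy}
Let $\gamma>1$ and $0<d_0<d_1\le\frac14$. Suppose that $0<\omega\le C_0$ and $\omega(s)\le C_0(s/s')^\gamma\omega(s')$ for $d_0\le s\le s'\le\frac12$. Then every Lipschitz function $g$ satisfies
$$\int_{d_0}^{d_1}\omega\frac{g^2}{s^2}\le C\int_{d_0}^{1/2}\omega\,(g')^2+Cd_1^{\gamma-1}\int_{1/4}^{1/2}g^2,\qquad C=C(\gamma,C_0).$$
\end{lemma}

\begin{proof}
Let $s_*$ minimize $g^2$ on $[\frac14,\frac12]$. We have $\int_{d_0}^r\omega s^{-2}\le C\omega(r)/r$ and $\int_r^{1/2}\omega^{-1}\le Cr/\omega(r)$. The product of these integrals is bounded, so Muckenhoupt's criterion \cite{Mu} gives the inequality for $g-g(s_*)$ without the last term. It remains to note that $\int_{d_0}^{d_1}\omega s^{-2}\le Cd_1^{\gamma-1}$.
\end{proof}

\section{Asymptotic estimates}\label{asy}

Throughout this section $u,v$ are positive solutions near $\zeta$, and \emph{$w$ has no limit in $[-\infty,\infty]$ at $\zeta$}. By Theorem \ref{reg}, $\n\log u$, $\n\log v$, $F$ and $a|\n w|^2$ are bounded for large $t$. Put
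$$M(t)=\max_{\Sigma_t}w,\qquad m(t)=\min_{\Sigma_t}w,\qquad b(t)=\max_{\Sigma_t}\log v .$$
By weak comparison, $M(t)$ and $m(t)$ are eventually monotone. Their difference is bounded, so they have finite limits $m<M$. After multiplying $u$ by a constant we may assume that
\begin{equation}\label{norm}
m<0<M .
\end{equation}
Constants may depend on $u,v$ and on the fixed length $H\geq1$ of the cylinders below.

\begin{lemma}\label{tube}
There is $r_0\in(0,\frac14)$ such that the two ends of every far cylinder $D$ of length $H$ are joined by a path whose $r_0$-neighbourhood lies in $\{w<0\}$. Moreover, if $k\ge0$, $0<\lambda\le1$ and $\max_{\overline D}w\ge k+\lambda$, then
\begin{equation}\label{low}
\int_{D\cap\{w>k\}}a|\n w|^2\ge c\,\lambda^{(N+1)\max\{p,2\}} .
\end{equation}
\end{lemma}

\begin{proof}
For $t_0$ large, the set $\{w<m/2\}\cap\{t>t_0\}$ meets every sphere $\Sigma_t$ with $t>t_0$. By weak comparison, each of its components is unbounded or reaches $\Sigma_{t_0}$. Whether or not an unbounded component exists, every far cylinder is therefore crossed by a path in this set. The Lipschitz bound for $w$ provides $r_0$.

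The function $f=(w-k)^+$ vanishes on a ball of radius $r_0$ in $D$. It is at least $\lambda/2$ on a subset of $D$ of measure $c\lambda^N$. The Poincar\'e inequality gives $\int_D|\n f|\ge c\lambda^{N+1}$. Since $a|\n w|^2\ge c|\n w|^{\max\{p,2\}}$, \eqref{low} follows from H\"older's inequality.
\end{proof}

The next lemma holds for every $p>1$. It concerns the flux
$$\cF(t)=\int_{\Sigma_t}e^{\mu t}(u^p-v^p)^+F\cdot\partial_t\,d\sigma .$$

\begin{lemma}\label{flux}
If $\cF(t)\ge0$ for arbitrarily large $t$, then $\mu t+pb(t)\ge ct$ for large $t$. Otherwise $\mu t+pb(t)\le-ct$ for large $t$.
\end{lemma}

\begin{proof}
Let $\varrho(t)=e^{\mu t+pb(t)}$. In \eqref{id} take $k=0$ and let $\eta$ tend to the characteristic function of $\cC(t,t+1)$. By Lemma \ref{osv} and \eqref{low}, for large $t$,
$$\cF(t+1)-\cF(t)\ge c\varrho(t),\qquad|\cF(t)|\le C\varrho(t).$$
Hence $\cF(t+1)-\cF(t)\ge c|\cF(t)|$. In the first case $\cF$ becomes positive and grows geometrically along a sequence $t_0+j$, and so does $\varrho\ge c\cF$. In the second case $\cF<0$ for large $t$, so $|\cF|$ decays geometrically and $c\varrho\le|\cF|$. We conclude because $b$ is Lipschitz.
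\end{proof}

We now construct the cut-off functions. The \emph{collars} of $W=\cC(t_0,t_0+H)$, where $H\ge3$, are the two cylinders of length one at its ends. We call $W$ \emph{steep} if the ranges of $\log v$ on the two collars are at distance at least $1$.

\begin{lemma}\label{cut}
Let $1<p\le4$, $q=\frac{2N}{N-1}$, and let $W$ be far and steep. Let $\psi:W\to[0,1]$ be Lipschitz and vanish on $\{w\le0\}$. There is a Lipschitz function $\eta:W\to[0,1]$, equal to $0$ near a prescribed end of $W$ and to $1$ near the other, such that
\begin{equation}\label{gain}
\|\sqrt a\,\n\eta\|_{L^q(\{\psi=1\})}\le C\|\sqrt a\,\n\psi\|_{L^2(W)} .
\end{equation}
\end{lemma}

\begin{proof}
Since $W$ is steep, there is a smooth $\chi:\R\to[0,1]$ with $|\chi'|\le2$ such that $\eta_0=\chi(\log v)$ equals $0$ on the prescribed collar and $1$ on the other.

Let first $p\le2$. Then $a\ge c$ and $a|\n\eta_0|^2\le4|\n\log v|^p\le C$. As $\psi$ vanishes on a ball of radius $r_0$, the Sobolev--Poincar\'e inequality gives
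$$\|\sqrt a\,\n\eta_0\|_{L^q(\{\psi=1\})}\le C\|\psi\|_{L^q(W)}\le C\|\n\psi\|_{L^2(W)}\le C\|\sqrt a\,\n\psi\|_{L^2(W)} .$$
So $\eta=\eta_0$ works.

Let now $2<p\le4$. Then $a\le C$ and, because $p\le4$,
\begin{equation}\label{four}
|\n\eta_0|^2\le4|\n\log v|^2\le Ca .
\end{equation}
Identify $W$ with the annulus $\{1<|x|<e^H\}$, whose Euclidean metric is equivalent to that of $W$. The vector field $\omega=\psi\n\eta_0$ has compact support in $W$. In the sense of distributions,
$$\omega_{ij}:=\partial_j\omega_i-\partial_i\omega_j=\partial_j\psi\,\partial_i\eta_0-\partial_i\psi\,\partial_j\eta_0 .$$
Hence $|\omega_{ij}|\le C\sqrt a\,|\n\psi|$ by \eqref{four}.

Let $\mathcal N$ be the fundamental solution of $\Delta$. Put $\phi=\mathcal N*\dv\omega$ and $\Theta=\omega-\n\phi$. Then $\Theta_i=\sum_j\partial_j\mathcal N*\omega_{ij}$. Thus $\Theta$ is bounded and $\phi$ is Lipschitz. Since $\n\mathcal N\in L^{2N/(2N-1)}_{loc}$, Young's inequality gives
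$$\|\Theta\|_{L^q(W)}\le C\|\sqrt a\,\n\psi\|_{L^2(W)} .$$

On the collars, and on the $r_0$-neighbourhood of the path of Lemma \ref{tube}, we have $\omega=0$ and so $\n\phi=-\Theta$. This neighbourhood contains a chain of boundedly many balls of radius $r_0/2$ that joins the collars, and in which consecutive balls overlap in a fixed proportion. We apply the Poincar\'e inequality on the collars and on these balls. After subtracting a constant from $\phi$, we get
$$\|\phi\|_{L^q(\text{collars})}\le C\|\Theta\|_{L^q(W)} .$$
Let $\vartheta$ be a fixed cut-off, equal to $1$ between the collars and to $0$ near the ends, and put $\tilde\eta=\eta_0-\vartheta\phi$. On $\{\psi=1\}$ we have $\n\eta_0=\omega=\vartheta\omega$, and therefore
$$\n\tilde\eta=\vartheta\Theta-\phi\n\vartheta .$$
As $a\le C$, the truncation $\eta$ of $\tilde\eta$ to $[0,1]$ satisfies \eqref{gain}.
\end{proof}

We can now prove the main estimate.

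\begin{theorem}\label{slow}
If $1<p\le4$, then
$$\lim_{L\to\infty}\frac1L\,\limsup_{t\to\infty}|b(t+L)-b(t)|=0 .$$
In particular $b(t)=o(t)$.
\end{theorem}

\begin{proof}
Suppose not. Then there are $\kappa>0$ and arbitrarily large $L$ such that $|b(t+L)-b(t)|>\kappa L$ for arbitrarily large $t$.

\medskip
\noindent{\bf Step 1:} choice of the cylinders.

Fix $H\ge3$ so large that $|b(t_0+H)-b(t_0)|\ge\kappa H/2$ implies that $\cC(t_0,t_0+H)$ is steep. Divide $\cC(t,t+L)$ into cylinders of length $H$ and a remainder. Since $b$ is Lipschitz, at least $4n+1$ of these cylinders are steep, where $n=\lfloor cL\rfloor$. From now on constants do not depend on $L$ or $t$.

Put $\varepsilon=2^{-3n-3}$, and take $t$ so large that $|M(\cdot)-M|\le\varepsilon$ on $[t,\infty)$. Then $z=M+\varepsilon-w\ge0$ there. Select $4n+1$ steep cylinders. For $0\le i\le2n$, let $D_i$ be the smallest cylinder containing the $2i+1$ central ones. Let $W_i$ be the union of the two selected cylinders in $D_{i+1}\setminus D_i$. Define
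$$\cE_i(\lambda)=\int_{D_i\cap\{z<\lambda\}}a|\n w|^2\rho,\qquad g_i(\lambda)=\big|W_i\cap\{\lambda/n\le z<\lambda\}\big| .$$

\medskip
\noindent{\bf Step 2:} for $0<2\lambda\le M$ and $i\le2n-2$,
\begin{equation}\label{rec}
\cE_i(\lambda)\le C\big(g_i(\lambda)^{\frac1{2N}}+n^{-\frac12}\big)\,\cE_{i+2}(2\lambda).
\end{equation}

Apply Lemma \ref{cut} with $\psi=\min\{1,(2-z/\lambda)^+\}$ in both parts of $W_i$. We obtain $\eta$ supported in $D_{i+1}$ and equal to $1$ on $D_i$, with $\n\eta$ supported in $W_i$. On each part of $W_i$ the weight $\rho$ is comparable to a constant, and $\frac12-\frac1q=\frac1{2N}$. Hence H\"older's inequality and \eqref{gain} give, for every measurable $E\subset W_i\cap\{z<\lambda\}$,
\begin{equation}\label{hol}
\lambda\int_E|F|\,|\n\eta|\,\rho\le C|E|^{\frac1{2N}}\Big(\int_Ea|\n w|^2\rho\Big)^{\frac12}\cE_{i+1}(2\lambda)^{\frac12} .
\end{equation}
First use \eqref{cac} with $k=M+\varepsilon-\lambda/n$. Since $(w-k)^+\le\lambda/n$, \eqref{hol} yields
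\begin{equation}\label{deep}
\cE_i(\lambda/n)\le\frac Cn\,\cE_{i+1}(2\lambda),\qquad i\le2n-1 .
\end{equation}
Next use \eqref{cac} with $k=M+\varepsilon-\lambda$, and apply \eqref{hol} separately where $\lambda/n\le z<\lambda$ and where $z<\lambda/n$. This gives
$$\cE_i(\lambda)\le Cg_i(\lambda)^{\frac1{2N}}\cE_{i+1}(2\lambda)+C\cE_{i+1}(\lambda/n)^{\frac12}\cE_{i+1}(2\lambda)^{\frac12} .$$
Together with \eqref{deep} for the index $i+1$, this proves \eqref{rec}.

\medskip
\noindent{\bf Step 3:} the contradiction.

For fixed $i$, a point belongs to at most $1+\log_2n$ of the sets $\{2^{i-j}/n\le z<2^{i-j}\}$, $j\in\mathbb Z$. Averaging over $2n\le j<3n$, we find one such $j$ with
$$\sum_{i=0}^{n-1}g_{2i}(2^{i-j})\le C\log n .$$
Iterate \eqref{rec} $n$ times, starting from $\lambda=2^{-j}$. By the arithmetic--geometric mean inequality and concavity,
$$\cE_0(2^{-j})\le C^n\Big[\Big(\frac{\log n}n\Big)^{\frac1{2N}}+n^{-\frac12}\Big]^n\int_{D_{2n}}a|\n w|^2\rho .$$
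Let $\rho_0=\min_{\overline{D_0}}\rho$. The length of $D_{2n}$ is at most $Cn$ and $\log\rho$ is Lipschitz, so the last integral is at most $e^{Cn}\rho_0$.

On the other hand $2^{-j}\ge8\varepsilon$. So \eqref{low} applies in $D_0$ with $k=M+\varepsilon-2^{-j}$ and $\lambda=2^{-j-1}$, and it gives $\cE_0(2^{-j})\ge e^{-Cn}\rho_0$. The two bounds are incompatible for large $n$.
\end{proof}

\section{Proof of the uniqueness results}

We first observe that two solutions $u,v$ of minimal growth away from $\zeta$ are proportional as soon as $w$ has a limit at $\zeta$. Indeed, minimal growth gives $m(t)\le w\le M(t)$ in $\Omega\setminus\cC(t,\infty)$ for all large $t$, and we let $t\to\infty$. In particular (R) implies (U), as noted in \cite{FP}.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Suppose that $w$ has no limit, and normalize as in \eqref{norm}. By Theorem \ref{slow}, $b(t)=o(t)$. Lemma \ref{flux} then shows that $\mu\ne0$, which proves (R) for $p=N$. It also shows that $\mu>0$ if $\cF(t)\ge0$ for large $t$. Since $\zeta$ is polar, (U) follows once we check that $\cF\geq0$ when $u$ has minimal growth away from $\zeta$.

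Fix $t_0$ large. Exhaust $\Omega\setminus\{t\ge t_0+1\}$ by increasing smooth bounded domains $\Omega_j$, with $\overline{\Omega_j}\subset\Omega$ and $\cC(t_0-1,t_0+1)\subset\Omega_j$. The method of sub- and supersolutions gives a solution $0<u_j\le u$ in $\Omega_j$, equal to $u$ on $\Sigma_{t_0+1}$ and to $0$ on the rest of $\partial\Omega_j$, if there is any.

By weak comparison the sequence $u_j$ is nondecreasing. It converges in $C^1_{loc}$ to a positive solution $\tilde u\le u$. Since $u_1\le\tilde u\le u$, this solution is continuous up to $\Sigma_{t_0+1}$ and equals $u$ there. Minimal growth forces $\tilde u=u$.

The function $(u_j^p-v^p)^+$ vanishes near $\partial\Omega_j\setminus\Sigma_{t_0+1}$. So we may apply \eqref{id} to the pair $u_j,v$, with $k=0$ and with $\eta$ tending to the characteristic function of $\Omega_j\setminus\{t>t_0\}$. It shows that the flux of this pair through $\Sigma_{t_0}$ is nonnegative. Letting $j\to\infty$, we get $\cF(t_0)\ge0$.
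\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Part (a) is contained in Theorem \ref{slow}, because $\log v-b$ is bounded.

For (b), let $V\ge0$ and suppose that $w$ has no limit. As $v$ is $p$-subharmonic, $b$ is eventually monotone. Theorem \ref{slow} and the pigeonhole principle give $t_j\to\infty$ with $|b(t_j+j)-b(t_j-j)|\le1/j$. Translate $u$ and $v$ by $t_j$ and multiply both by $e^{-b(t_j)}$. A subsequence converges to solutions $u_\infty,v_\infty$ on the whole cylinder, for a bounded potential $V_\infty\ge0$. For every $t$,
$$\max_{\Sigma_t}v_\infty=1,\qquad\max_{\Sigma_t}\frac{u_\infty}{v_\infty}=e^M,\qquad\min_{\Sigma_t}\frac{u_\infty}{v_\infty}=e^m .$$
The strong maximum principle gives $v_\infty\equiv1$, and hence $V_\infty=0$. Then $u_\infty$ is a nonconstant $p$-harmonic function with an interior maximum, which is impossible.

If $V\le0$, the same argument applies with $\min_{\Sigma_t}\log v$ in place of $b$ and with the strong minimum principle.
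\end{proof}

\section{Proof of the non-uniqueness result}

We need a planar map that stretches a line at many scales, as in the construction of a snowflake curve.

\begin{lemma}\label{snow}
Let $0<\alpha<\frac12$. There are $h\in(0,\frac14)$ and, for each $K\in\mathbb N$, a smooth diffeomorphism $S$ of $\mathbb C$ with the following properties. Here $r(z)=\min\{1,\max\{|\im z|,h^K\}\}$, and the constants do not depend on $K$.
\begin{itemize}
\item[(i)] $S(z)=z$ for $|\im z|\ge1$, $\ |S(z)-z|\le C$, and $|DS|^2\le C\det DS$.
\item[(ii)] $cr^{-\alpha}\le|DS|\le C/r$ and $|D^2S|\le C|DS|/r$.
\item[(iii)] If $r(z)\le Br(z')$ and $|z-z'|\le Br(z')$, then $|DS(z)|\ge c_B\big(r(z')/r(z)\big)^\alpha|DS(z')|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta$ be small, with $1/\delta$ an even integer. Take a $1$-periodic serpentine curve in $\{|\im z|<\frac12\}$, made of vertical segments of length $\frac12$ at mutual distance $\delta$ joined by half circles. Let $\mathcal T$ be its $\delta/8$-neighbourhood. The annulus $\mathcal T/\mathbb Z$ is uniformly bi-Lipschitz to a flat cylinder of height $\delta$ and circumference $1/\delta$. Hence there is a conformal map $f$ of $\{|\im z|<4h\}$ onto $\mathcal T$ that commutes with $z\mapsto z+1$, where $h\asymp\delta^2$.

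The harmonic function $\im f^{-1}/(4h)$ equals $\pm1$ on the two sides of $\mathcal T$, and these have curvature $O(1/\delta)$. By the boundary estimate at scale $\delta$, the image of $\{|\im z|\le3h\}$ stays at distance $\asymp\delta$ from $\partial\mathcal T$. Koebe's theorem gives $|f'|\asymp\delta/h\asymp h^{-1/2}$ on this strip. We fix $\delta$ so small that
$$h^{-\alpha}\le|f'|\le h^{-2/3}\qquad\text{for }|\im z|\le3h .$$
The restriction of $f$ to this closed strip embeds an annulus in $\mathbb C/\mathbb Z$, preserving orientation and homotopy class. It therefore extends to a smooth diffeomorphism of $\mathbb C$, still called $f$, that commutes with $z\mapsto z+1$ and is the identity for $|\im z|\ge1$.

Put $f_k(z)=h^kf(z/h^k)$, $S_k=f_0\circ\dots\circ f_{k-1}$ with $S_0=\mathrm{id}$, and $S=S_K$. The map $f_k$ preserves $\{|\im z|\le h^k\}$, is the identity outside it, and moves points by $O(h^k)$. By induction, $S_k$ is univalent on $\{|\im z|<2h^k\}$ and satisfies $h^{-\alpha k}\le|S_k'|\le h^{-2k/3}$ there. It follows that $|S_{k+1}-S_k|\le Ch^{k/3}$, so $|S_k(z)-z|\le C$.

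Koebe's theorem gives $|S_k''|\le Ch^{-k}|S_k'|$ for $|\im z|\le h^k$. On this strip $|S_k'|$ thus changes by a bounded factor over distances $O(h^k)$. For $h^{k+1}\le|\im z|\le h^k$ and $k<K$ we have $S=S_k\circ f_k$, while $S$ is holomorphic for $|\im z|\le h^K$. This proves (i) and (ii), and shows that $|DS|\asymp|S_k'|$ where $r\asymp h^k$.

Finally, for $l>k$ we have $S_l=S_k\circ g$ with $g(z)=h^kS_{l-k}(z/h^k)$. The map $g$ moves points by $O(h^k)$, and $h^{-\alpha(l-k)}\le|g'|\le h^{-2(l-k)/3}$ for $|\im z|\le h^l$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Since $p>4$, we can fix $\alpha$ with $\frac1{p-2}<\alpha<\frac12$. Set
$$\gamma=\alpha(p-2)>1,\qquad\nu=\max\Big\{1,\frac p{\gamma-1}\Big\},\qquad T=(\nu+1)(p+4).$$
The construction depends on a large length $R$, a number $L\ge1$ and an amplitude $s\in[0,1]$. Constants $c,C$ do not depend on these parameters or on $K$. Constants $C_L$ may depend on $L$ as well.

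\medskip
\noindent{\bf Step 1:} a change of variables.

Write $Y=\tau+iy\in\mathbb C$. In the strip $0<y<1$ put
$$\ell=y(1-y),\qquad\xi=\log\frac y{1-y}+\frac\tau T,\qquad d=\operatorname{dist}(\xi,\mathbb Z).$$
In the coordinates $(\tau,\xi)$ we have $dY=\ell\,d\tau\,d\xi$, $\partial_\xi y=\ell$ and $\partial_\tau y=-\ell/T$. The curves $\{\xi=j\}$ will be the walls, and the sets
$$\Gamma_j=\{j-1<\xi<j,\ \tau>jT\}$$
the channels. On $\Gamma_j$ we have $\ell\asymp e^{j-\tau/T}$.

Let $\ell_j(\tau)$ be the value of $\ell$ on the wall $\{\xi=j\}$, and let $\tau_j$ solve $\tau_j'=\ell_j(\tau_j)$ with $\tau_j(0)=jT$. Let $G_j$ send $z$, with $|\im z|\le1$, to the point with $\tau=\tau_j(\operatorname{Re}z)$ and $\xi=j+\frac14\im z$. Both singular values of $DG_j$ are comparable to $\ell$. Moreover $|D^2G_j|\le C\ell$, and $\log(\ell\circ G_j)$ is Lipschitz.

Given $n\in\mathbb N$, define
\begin{itemize}
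\item $\Psi=G_j\circ S\circ G_j^{-1}$ on $\{|\xi-j|\le\frac14\}$ for $0\le j\le n$, and $\Psi=\mathrm{id}$ elsewhere;
\item $\Phi_0(Y)=\frac14S(4Y)$ for $|y|\le\frac14$, $\ \Phi_0(Y)=i+\frac14S(4(Y-i))$ for $|y-1|\le\frac14$, and $\Phi_0=\mathrm{id}$ elsewhere.
\end{itemize}
Then $\Phi=\Phi_0\circ\Psi$ is a smooth diffeomorphism. It is the identity outside $\{-\frac14<y<\frac54\}$, and $|\Phi(Y)-Y|\le C_*$ with $C_*$ independent of $n$ and $K$. Both singular values of $D\Phi$ are comparable to $J:=|D\Phi|\ge c$.

Choose $n$ with $nT>R+C_*$, and put $\mathcal R=\{-3\le\tau\le R+C_*+4\}$. Then choose $K$ so large that $h^K\le e^{-L}\ell^{\nu+1}$ on $\mathcal R\cap\{-1\le\xi\le n+1\}$.

Consider a point $Y=G_j(z)$ of $\mathcal R$, with $0\le j\le n$. The map $\Psi$ moves it by $O(\ell)$ and changes $\ell$ by a bounded factor. So Lemma \ref{snow} and the chain rule give
\begin{gather*}
J\asymp|D\Phi_0(Y)|\,|DS(z)|,\qquad c(\ell r(z))^{-\alpha}\le J\le\frac C{\ell r(z)},\qquad|D^2\Phi|\le\frac{CJ}{\ell r(z)} .
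\end{gather*}
At the other points $\Phi=\Phi_0$, and Lemma \ref{snow}(ii) applies directly. Since $1/\alpha<p$, we obtain
\begin{equation}\label{J1}
|D^2\Phi|\le CJ^{p+1}\ \text{ in }\mathcal R,\qquad J\le\frac C{\ell d}\ \text{ for }0<y<1 .
\end{equation}
Now fix $\tau$ in the range of $\mathcal R$ and one side of a wall $\{\xi=j\}$, $0\le j\le n$. Regard $J$ as a function of $d$. By Lemma \ref{snow}(iii),
\begin{equation}\label{J2}
J(d)^{2-p}\le C(d/d')^\gamma J(d')^{2-p}\qquad\text{for }h^K\le d\le d'\le\tfrac12 .
\end{equation}

\medskip
\noindent{\bf Step 2:} the potential and the solutions.

Let $\theta\in[-\frac\pi2,\frac\pi2]$ be the latitude on $\mathbb S^{N-1}$, so that $\sigma_N=\sin\theta$. Put
$$Z=4t+i(3-4|\theta|),\qquad Y=\Phi^{-1}(Z).$$
Thus each hemisphere contains a copy of the planar picture. The map $\Phi$ is nontrivial only in the bands $\frac7{16}\le|\theta|\le\frac{13}{16}$, where the metric and the measure of the cylinder are comparable with the Euclidean ones in $Z$.

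Fix a smooth nondecreasing $g$ that is constant on $(-\infty,-3]$ and satisfies $g(\tau)=\tau$ for $\tau\ge-2$. Set
$$v=e^U,\qquad U=\beta g(\tau),\qquad\beta=\frac1p\Big(1-\frac\mu4\Big)>0 .$$
Then $v$ is smooth. Since $\tau=4t+O(1)$, for $\tau\ge-2$ we have
$$|\n U|\asymp J^{-1},\qquad\rho\asymp e^\tau,\qquad v\asymp e^{4\beta t}.$$
By \eqref{J1}, $|D^2U|\le C(J^{-3}|D^2\Phi|+J^{-1})\le CJ^{p-2}$. Hence $v$ solves \eqref{cyl} for $4t<R+4$, with the uniformly bounded potential
$$V_0=\dv A(\n U)+\mu A(\n U)\cdot\partial_t+(p-1)|\n U|^p .$$

The function $v$ is constant for $t\le-C$. If $\zeta=\infty$, it therefore extends to $\Omega=\R^N$. If $\zeta=0$, we modify it in this region, independently of $R$. We make it smooth, radial and positive in a punctured ball $\Omega$, $p$-harmonic near the outer sphere, and zero on that sphere. The potential $\Delta_pv/v^{p-1}$ remains bounded there, because $p>2$.

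Fix a smooth $\varphi(\theta)\in[0,1]$ with $\varphi=0$ for $\theta\ge\frac14$ and $\varphi=1$ for $\theta\le-\frac14$. The method of sub- and supersolutions gives a solution $u_s$ in $\Omega\setminus\{4t\ge R\}$ with
$$v\le u_s\le e^sv,\qquad u_s=e^{s\varphi}v\ \text{ on }\{4t=R\}.$$
Solutions comparable to $v$ obey the weak comparison principle, since the test functions in \eqref{id} then belong to $W_0^{1,p}$. Hence $w=w_s=\log(u_s/v)$ depends only on $(t,\theta)$, and
\begin{equation}\label{cont}
|w_s-w_{s'}|\le|s-s'| .
\end{equation}
By Theorem \ref{reg}, $|\n w|+|F|\le C$ for $\tau\ge-2$. Also $a\asymp|\n U|^{p-2}+|\n w|^{p-2}$.

We now work in $\{\theta>\frac14\}$, where we extend $w$ by zero for $4t>R$. Let
$$E_j=\int_{\Phi(\Gamma_j)}e^\tau a|\n w|^2\,dZ\quad(0\le j\le n),\qquad E_{-1}=0 .$$
Note that $E_n=0$. Since $\Phi$ has bounded distortion,
\begin{equation}\label{qc}
\int_{\Gamma_j}e^\tau J^{2-p}|\n_Yw|^2\,dY\le CE_j .
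\end{equation}

\medskip
\noindent{\bf Step 3:} two inequalities in the channels.

Along a curve $\{\xi=\mathrm{const}\}$ the weight $k(\tau)=e^\tau\ell^{p-1}$ satisfies $k'\ge k/2$, because $T\ge2p$. Moreover $w$ vanishes for large $\tau$. Integrating by parts,
$$\int_{jT}^\infty kw^2\,d\tau\le16\int_{jT}^\infty k(\partial_\tau w)^2\,d\tau .$$
We multiply by $d^{p-2}$, integrate in $\xi$, and use \eqref{J1} and \eqref{qc}. This gives
\begin{equation}\label{poi}
\int_{\Gamma_j}e^\tau(\ell d)^{p-2}w^2\,dY\le CE_j .
\end{equation}

Next consider the layers near the walls,
$$\cL=\{e^{-L}\ell^\nu<d<\ell^\nu,\ \xi>-\tfrac12\}\cap\bigcup_{j=0}^n\Gamma_j .$$
Fix $\tau$ and a half of $\Gamma_j$ adjacent to a wall. On this segment $\ell$ is comparable to a constant. By \eqref{J2}, Lemma \ref{hardy} applies with $\omega=J^{2-p}$, $d_0=h^K$ and $d_1=\min\{\frac14,C\ell^\nu\}$. We multiply the result by $e^\tau/\ell$ and integrate in $\tau$. Since $|\partial_\xi w|\le\ell|\n_Yw|$ and $d_1^{\gamma-1}\le C\ell^p$, we get
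\begin{equation}\label{lay}
\begin{aligned}
\int_{\cL\cap\Gamma_j}e^\tau J^{2-p}\frac{w^2}{(\ell d)^2}\,dY
&\le C\int_{\Gamma_j}e^\tau J^{2-p}|\n_Yw|^2\,dY+C\int_{\Gamma_j\cap\{d\ge\frac14\}}e^\tau\ell^{p-2}w^2\,dY\\
&\le CE_j ,
\end{aligned}
\end{equation}
by \eqref{qc} and \eqref{poi}.

\medskip
\noindent{\bf Step 4:} for a suitable $L$, the hypothesis
\begin{equation}\label{H}
w\le\ell d\qquad\text{on }\cL
\end{equation}
implies that $E_j\le C_L\,s\,e^{jT}$ for all $j$.

For $1\le j<n$, let $\tilde\eta_j=1$ on $\{j-1\le\xi\le j\}$. On the two adjacent sets $\{j<\xi<j+\frac12\}$ and $\{j-\frac32<\xi<j-1\}$ let
$$\tilde\eta_j=\min\{1,L^{-1}\log^+(\ell^\nu/d)\},$$
and let $\tilde\eta_j=0$ elsewhere. For $j=0$ we use the same formula above the wall $\{\xi=0\}$, and put $\tilde\eta_0=1$ everywhere below it, including the polar cap. Set
$$\eta_j=\tilde\eta_j\min\{1,(\tau-jT+1)^+\}.$$
Then $\eta_j=1$ on $\Gamma_j$, and $\eta_jw=0$ on $\{4t=R\}$. So \eqref{cac} with $k=0$ gives
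$$E_j\le C\int e^\tau w\,|F|\,|\n\eta_j| .$$

Where $jT-1\le\tau\le(j+1)T$ we have $|\n\eta_j|\le C_L$, $w\le s$ and $|F|\le C$. This region contributes at most $C_Lse^{jT}$.

Where $\tau>(j+1)T$, the gradient of $\eta_j$ is supported in the closure of $\cL\cap(\Gamma_{j-1}\cup\Gamma_{j+1})$. There
$$Q:=Lw|\n\eta_j|\le\frac{Cw}{J\ell d}\le C|\n U|$$
by \eqref{H}. Young's inequality then gives
$$w|F||\n\eta_j|\le\frac CL\,Q\big(|\n U|^{p-2}|\n w|+|\n w|^{p-1}\big)\le\frac CL\big(a|\n w|^2+|\n U|^{p-2}Q^2\big).$$
Moreover $|\n U|^{p-2}Q^2\,dZ\le CJ^{2-p}w^2(\ell d)^{-2}\,dY$. Using \eqref{lay}, we arrive at
$$E_j\le\frac CL(E_{j-1}+E_{j+1})+C_Lse^{jT},\qquad0\le j<n .$$
Fix $L$ with $C(e^T+1)/L\le\frac12$. Taking the maximum of $e^{-jT}E_j$ over $j$ proves the claim.

\medskip
\noindent{\bf Step 5:} conclusion.

Assume \eqref{H} and let $Y_0\in\Gamma_j$. By \eqref{J1}, near $Y_0$ the function $w$ is Lipschitz in $Y$ with constant $C/(\ell d)$. Hence $w\ge w(Y_0)/2$ on a half disc of radius $c\,\ell d\,w(Y_0)$ contained in $\Gamma_j$. By \eqref{poi} and Step 4,
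\begin{equation}\label{pt}
w^4\le C_L\,s\,e^{jT-\tau}(\ell d)^{-p}\le C_L\,s\,\ell^T(\ell d)^{-p}\qquad\text{on }\Gamma_j .
\end{equation}
On $\cL$ we have $\ell d\ge e^{-L}\ell^{\nu+1}$, so the choice of $T$ gives $w^4\le C_Ls(\ell d)^4$ there.

Fix $s_0\in(0,1]$ with $C_Ls_0\le\frac1{16}$; it does not depend on $R$. For $s\le s_0$, \eqref{H} improves itself to $w\le\ell d/2$. It holds for $s=0$. Also $\ell d$ has a positive lower bound on $\cL\cap\mathcal R$, while $w=0$ on $\cL\setminus\mathcal R$. By \eqref{cont}, \eqref{H} therefore holds for all $s\in[0,s_0]$.

Take $s=s_0$. On the curve $\{\xi=-\frac12\}\cap\Gamma_0$, \eqref{pt} gives $w\le C_Le^{-\tau/8}$. This curve meets every sphere $\Sigma_t$ with $C\le t\le R/4$, at a point where $\tau=4t+O(1)$. The same argument applies in $\{\theta<-\frac14\}$ to $s_0-w=\log(e^{s_0}v/u_{s_0})$. Hence
$$0\le\min_{\Sigma_t}w\le C_Le^{-t/2},\qquad s_0-C_Le^{-t/2}\le\max_{\Sigma_t}w\le s_0\qquad\text{for }C\le t\le R/4 .$$

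Now let $R\to\infty$. By Theorem \ref{reg}, along a subsequence we obtain a potential satisfying \eqref{fuchs} and solutions $v\le u\le e^{s_0}v$ in $\Omega$. They satisfy $v\asymp e^{4\beta t}$ near $\zeta$ and
$$\liminf_{x\to\zeta}\frac uv=1,\qquad\limsup_{x\to\zeta}\frac uv=e^{s_0}.$$
They are entire solutions if $\zeta=\infty$, and they vanish on the outer sphere if $\zeta=0$. In both cases they have minimal growth away from $\zeta$, by the weak comparison principle (see \cite{FP,GS}).
\end{proof}

\end{document}
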